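# Chaotic Field Theory: a Trace Formula for the Noisy Kuramoto–Sivashinsky Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a stochastic trace formula for an interacting continuum field theory, the Kuramoto–Sivashinsky equation driven by space-time white noise. Its evolution operator is trace class at every viscosity and noise strength. For weak noise the trace expands to all orders over the periodic solutions of the PDE, provided these are nondegenerate.

A nonlinear field transformation makes each saddle exactly Gaussian. At every order, the repeats of a hyperbolic cycle resum into local eigenvalues.

---

Periodic orbit theory was built for systems with few degrees of freedom. In 2000 Cvitanović [1] proposed to treat strongly nonlinear fields in the same way: find the unstable spatio-temporally periodic solutions, and compute perturbative corrections around each of them.

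The two halves of this program were tested on different systems. The saddles were found numerically for the Kuramoto–Sivashinsky equation [2]. The corrections were derived for a noisy map of one variable [3, 4], where the saddlepoint approximation gave

$$
\det(1-z\mathcal L)\big|_{\rm sc}=\prod_p\prod_{k\ge0}(1-t_{p,k}),\qquad
t_{p,k}=\frac{z^{n_p}}{|\Lambda_p|\Lambda_p^k}\,e^{\frac{\sigma^2}{2}w^{(2)}_{p,k}+\cdots}.
\tag{1}
$$

Here $p$ is a prime cycle of period $n_p$ and stability $\Lambda_p$, and $\sigma$ is the noise strength. Ref. [1] carries (1) through order $\sigma^4$ and conjectures that results of the same form hold for the Kuramoto–Sivashinsky field.

Later work on weak noise trace formulas and spectra has, to our knowledge, stayed in finite dimensions. Palla et al. [5] studied the large orders for one-dimensional maps. Gaspard [6], whose result is the closest to ours, derived a trace formula for noisy flows and its first correction by steepest descent. Gouëzel and Liverani [7], Faure and Roy [8], and Dyatlov and Zworski [9] proved theorems on weak noise spectra of Anosov systems on compact manifolds. For the stochastic Kuramoto–Sivashinsky equation itself, well-posedness, invariant measures, Girsanov formulas and mixing are known [10–12].

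To join the two halves one has to

1. show that the trace exists, with infinitely many modes and unbounded fields;
2. evaluate the contribution of a cycle, although its period fluctuates and the noisy paths are not differentiable;
3. resum the repeats of a cycle with infinitely many stability multipliers.

We do this for the full PDE, with no truncation of modes. The results are stated in sect. 2. The first task occupies sects. 3 and 4, the second sect. 5, and the third sect. 6.

## 1. A stochastic field theory

As in ref. [1], we consider odd $2\pi$-periodic fields. Let $H$ be their real $L^2$ space, with basis $e_k=\pi^{-1/2}\sin kx$. The norm of $H^\gamma$ is given by $|u|_\gamma^2=\sum k^{2\gamma}u_k^2$, and $|u|=|u|_0$. The equation is

$$
du=\big[(u^2)_x-u_{xx}-\nu u_{xxxx}\big]dt+\sigma\,dW,\qquad W=\sum_kW_ke_k,
\tag{2}
$$

with independent Brownian motions $W_k$. Without noise it is provably chaotic: Wilczak and Zgliczyński [13] showed that at $\nu=0.1212$ it has infinitely many periodic solutions.

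Write the drift as $-Au+N(u)$, with

$$
A=\nu\partial_x^4+\partial_x^2+\nu^{-1},\qquad N(u)=(u^2)_x+\nu^{-1}u .
$$

The eigenvalues of $A$ obey $\lambda_k\ge\nu k^4/2$. The $k$-th coefficient of $(uv)_x$ is at most $Ck|u||v|$, so

$$
|e^{-tA}(uv)_x|_\gamma\le Ct^{-(3+2\gamma)/8}|u||v| .
\tag{3}
$$

Throughout, $C$ and $c$ are positive constants independent of $\sigma$.

We call a continuous path $u:[0,t]\to H$ a *leg*. Its *noise* $\omega$ is defined mode by mode, on the unit time interval, by

$$
\omega_k(\tau)=t^{-1/2}\Big\langle e_k,\ u(t\tau)-u(0)-\int_0^{t\tau}(-Au+N(u))\,dt'\Big\rangle .
\tag{4}
$$

For solutions of (2), $\omega$ has the law of $\sigma W$, whatever the starting point $\phi=u(0)$ and the duration $t$. This is the field transformation that we shall use. It is the map of Nicolai and of Parisi and Sourlas [14], and its discrete version appears in ref. [1].

Let $[\,\cdot\,]$ be the Hölder seminorm of exponent $9/20$, and put

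$$
\|\omega\|^2=\sum_kk^{-11/10}[\omega_k]^2 .
$$

Let $\mathcal N$ be the completion in this norm of the finite sequences of smooth functions vanishing at $0$. For several legs, $\|\omega\|$ denotes the largest of their norms. Since $W\in\mathcal N$ almost surely, Fernique's theorem [15] gives

$$
\mathbb P(\|W\|>R)\le Ce^{-cR^2}.
\tag{5}
$$

The leg is recovered from $(\phi,t,\omega)$ by solving

$$
u(t\tau)=e^{-t\tau A}\phi+t\int_0^\tau e^{-t(\tau-\tau')A}N(u(t\tau'))\,d\tau'+y(t\tau),
\tag{6}
$$

where

$$
y_k(t\tau)=\sqrt t\,\Big[e^{-t\lambda_k\tau}\omega_k(\tau)+t\lambda_k\int_0^\tau e^{-t\lambda_k(\tau-\tau')}\big(\omega_k(\tau)-\omega_k(\tau')\big)d\tau'\Big].
$$

For $t$ in a compact subset of $\mathrm{Re}\,t>0$ we have $|y_k|\le C\lambda_k^{-9/20}[\omega_k]$, and therefore $|y|_{5/4}\le C\|\omega\|$.

By this bound and (3), equation (6) is holomorphic in $(u,\phi,t,\omega)$, with $u\in C([0,1],H)$. Its linearization in $u$ is the identity minus a weakly singular Volterra operator, so it is invertible. Real solutions are unique, and sect. 3 shows that they do not blow up. The implicit function theorem, and (3) with $\gamma=5/4$, then give the following.

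**(A)** *The rescaled leg is a real-analytic function of $(\phi,t,\omega)\in H\times(0,\infty)\times\mathcal N$. So is its end point, with values in $H^{5/4}$.*

The inclusion $H^{5/4}\subset H$ is trace class. Hence all stability matrices below are trace class, and their determinants are Fredholm determinants [16].

## 2. Periodic orbit theory

The evolution operator is $\mathcal L^Tf(\phi)=\mathbb E_\phi f(u(T))$, the adjoint of the Fokker–Planck operator. The first result needs no hypothesis on the dynamics.

**Theorem 1.** *For all $\nu,\sigma>0$ there is a probability measure $m$ on $H$ such that every $\mathcal L^T$, $T>0$, is trace class on $L^2(m)$. There are numbers $s_\alpha$, independent of $T$, with*

$$
\operatorname{tr}\mathcal L^T=\sum_\alpha e^{s_\alpha T},
$$

*and the sum converges absolutely. The $e^{s_\alpha T}$ are the nonzero eigenvalues of $\mathcal L^T$ on bounded Borel functions, so they do not depend on $m$.*

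The noiseless flow has two kinds of periodic solutions. For an equilibrium $q$, let $\mathbf J_q^T$ be the derivative of the time-$T$ map. For a prime cycle $u_p$ of period $T_p$, let $\mathbf J_p$ be the derivative of the time-$T_p$ map, acting on $H/\mathbb R\dot u_p(0)$.

Fix a compact interval $I\subset(0,\infty)$. We call the flow *nondegenerate on $I$* if $1-\mathbf J_q^T$ is invertible for all $q$ and $T\in I$, and $1-\mathbf J_p^r$ is invertible whenever $rT_p\in I$. This is the usual hypothesis of trace formulas. For smooth $\psi$ supported in $I$, put

$$
Z(\sigma)=\int\psi(T)\operatorname{tr}\mathcal L^T\,dT .
$$

**Theorem 2.** *Let the flow be nondegenerate on $I$, and let $\sigma\le1$.*

*(a) There are finitely many saddles $o$, namely the equilibria and the repeats $p^r$ with $rT_p\in I$. For small $\delta>0$,*

$$
Z(\sigma)=\sum_o\mathbb E\big[G_o(\sigma W);\ \|\sigma W\|\le\delta\big]+O(e^{-c/\sigma^2}).
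\tag{7}
$$

*The Jacobians $G_o$ are given in (16) and (17), and $W$ stands for one independent copy per leg.*

*(b) $Z(\sigma)$ has the asymptotic expansion $\sum_n Z_n\sigma^{2n}$, with*

$$
Z_n=\frac1{(2n)!}\sum_o\mathbb E\,D^{2n}G_o(0)[W,\dots,W],
$$

$$
Z_0=\sum_q\int\frac{\psi(T)\,dT}{|\det(1-\mathbf J_q^T)|}+\sum_{p,r}\frac{T_p\,\psi(rT_p)}{|\det(1-\mathbf J_p^r)|}.
$$

*The $p^r$ part of $Z_n$ is a linear combination of the derivatives $\psi^{(j)}(rT_p)$ with $j\le2n$.*

*(c) If $\psi$ is analytic near the periods $rT_p\in I$, then for all $n$*

$$
\Big|Z(\sigma)-\sum_{j<n}Z_j\sigma^{2j}\Big|\le C^{n+1}n!\,\sigma^{2n}.
$$

*Truncation at $n\approx1/(eC\sigma^2)$ therefore leaves an error $O(e^{-c/\sigma^2})$.*

The cycle part of $Z_0$ is the classical trace formula of ref. [1]. The term of one nondegenerate saddle is the weight of the noisy loops near it, and its evaluation requires nothing of the other saddles.

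The spectral determinant of a flow is formally $\exp(-\int e^{-sT}\operatorname{tr}\mathcal L^T\,dT/T)$. Accordingly, let $\mathcal T_{p,r}(s,\sigma)$ be $r$ times the $p^r$ part of the series in (b), for $\psi=e^{-sT}/T$ near $rT_p$.

Call $p$ *hyperbolic* if none of the nonzero eigenvalues $\Lambda_i$ of $\mathbf J_p$ has modulus one. For a finitely supported sequence $k$ of integers $k_i\geq 0$, put

$$
\mu_{p,k}=\prod_{|\Lambda_i|>1}\frac1{|\Lambda_i|\Lambda_i^{k_i}}\prod_{|\Lambda_i|<1}\Lambda_i^{k_i}.
$$

**Theorem 3.** *Let $p$ be hyperbolic. There is a formal series $\mathbf L_p=\sum_n\sigma^{2n}\mathbf L_p^{(n)}(s)$ of Hilbert–Schmidt matrices, with absolutely summable diagonals, such that $\mathcal T_{p,r}=\operatorname{tr}\mathbf L_p^r$ for all $r\ge1$. At every order in $\sigma$,*

$$
\exp\Big(-\sum_r\frac{z^r}r\mathcal T_{p,r}\Big)=\det(1-z\mathbf L_p)
$$

*is entire in $(z,s)$. The nonzero eigenvalues of $\mathbf L_p^{(0)}$ are $e^{-sT_p}\mu_{p,k}$. Each simple one continues to a local eigenvalue*

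$$
t_{p,k}=e^{-sT_p}\mu_{p,k}\exp\sum_{n\ge1}\frac{\sigma^{2n}}{(2n)!}\,w^{(2n)}_{p,k}(s),
\tag{8}
$$

*where $w^{(2n)}_{p,k}$ is a polynomial of degree at most $2n$. For every $\rho>0$, each coefficient of*

$$
e^{srT_p}\Big(\mathcal T_{p,r}-\sum_{|\mu_{p,k}|\ge\rho}t_{p,k}^r\Big)
$$

*is $O(\rho^r)$ as $r\to\infty$. If several $\mu_{p,k}$ coincide, their terms are replaced by the trace of the $r$-th power of one finite matrix of series.*

Formula (8) is the field theory version of the local eigenvalues in (1), to all orders.

## 3. Large fields

We first show that the field forgets the size of its initial condition. The tool is the background flow method of Nicolaenko, Scheurer and Temam [17], applied here with a whole family of flows. Put $\zeta=1+\|\omega\|$.

**Lemma 1.** *Let $0<t_0<t_1$. Every leg of duration $t\in[t_0,t_1]$ obeys $|u(t')|_1\le C\zeta^2$ for $t'\in[t_0/2,t]$, with $C$ independent of $u(0)$.*

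*Proof.* For $M\ge1$ let $b\ge0$ be a smooth even bump of mean one, supported in $|x|\le d=cM^{-1/2}$, with $|b'|\le Cd^{-2}$. Define the odd function $\Phi$ by $\Phi_x=M(b-1)$. Then $\|\Phi\|_\infty\le CM$ and $|\Phi|_2^2\le CM^{7/2}$.

An odd $w$ vanishes at $0$, so $w^2\le Cd^2|w|_2^2$ on the support of $b$. For small $c$ this gives

$$
\int\Phi_xw^2\le-M|w|^2+\tfrac\nu4|w|_2^2 .
$$

Write $u=v+y$, $v=w+\Phi$ and $Y=\Phi+y$. At positive times $u$ is continuous in $H^1$ by (3). Thus $N(u)\in H$, and the energy identity holds:

$$
\begin{aligned}
\tfrac12\tfrac d{dt}|w|^2={}&-\nu|w|_2^2+\int\Phi_xw^2+|w|_1^2+\int y_xw^2\\
&-\int w_xY^2-\langle\nu\Phi_{xx}+\Phi,w_{xx}\rangle+\nu^{-1}\langle y,w\rangle .
\end{aligned}
$$

Let $\mathcal E=M|w|^2+\nu|w|_2^2$. The first two terms add up to at most $-\frac34\mathcal E$. By interpolation,

$$
|w|_1^2\le CM^{-1/2}\mathcal E,\qquad
\int y_xw^2\le C\zeta|w|^{7/4}|w|_2^{1/4}\le C\zeta M^{-7/8}\mathcal E .
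$$

Take $M\ge M_0=C\zeta^{8/7}$ with $C$ large. These two terms then total at most $\mathcal E/8$. Also $\|Y\|_\infty\le CM$, so the second line is at most $CM^{7/4}\mathcal E^{1/2}$. It follows that $\frac d{dt}|w|^2\le-M|w|^2+CM^{7/2}$. For all $M\ge M_0$ and $t'\le t''$ we obtain

$$
|v(t'')|\le e^{-M(t''-t')/2}|v(t')|+C_1M^{5/4}.
\tag{9}
$$

In particular there is no blow-up.

Put $M_i=2^iM_0$ and $\rho_i=2C_1M_i^{5/4}$. If $|v|\le\rho_{i+1}$ at some time, (9) gives $|v|\le\rho_i$ at all times at least $4/M_i$ later. These delays sum to at most $8/M_0$, which we may take below $t_0/4$. So after time $t_0/4$ we have $|u|\le R=C\zeta^{10/7}$, whatever $u(0)$ was.

Finally apply (6) over a window of length $h\le t_0/4$. By (3),

$$
|u|_1\le C(h^{-1/4}R+h^{3/8}R^2+\zeta).
$$

Enlarge the constant in $R$ if necessary and choose $h=R^{-8/5}$. The result is $|u|_1\le CR^{7/5}\le C\zeta^2$. ∎

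## 4. Stochastic evolution

Next we dominate all transition probabilities by one measure. The cost will be $e^{C/\sigma}$, negligible compared with the factor $e^{-c/\sigma^2}$ that suppresses large noise.

**Lemma 2.** *Fix $0<t_0<t_1$ and $\sigma_1>0$. For $\sigma\le\sigma_1$ there are a probability measure $m$, and a nondegenerate centered Gaussian measure $m_1$ with independent modes, such that*

$$
\mathbb E_\phi f(u(t))\le e^{C/\sigma}\|f\|_{L^{3/2}(m)},\qquad
\mathbb E_\phi\big[f(u(t));\|\omega\|<1\big]\le e^{C/\sigma}\|f\|_{L^{3/2}(m_1)}
$$

*for all $\phi\in H$, $t\in[t_0,t_1]$ and $f\ge0$.*

*Proof.* For $j\ge1$ let $\Omega_j=\{j\le\zeta<j+1\}$ and $h=t_0\sigma/(2\sigma_1j^7)$. On $\Omega_j$, Lemma 1 keeps the path in the ball $|u|_1\le R=Cj^2$ during $[t-h,t]$.

In this ball $|N(u)|\le CR^2$. Restart the process at time $t-h$ and stop it on leaving the ball. By Girsanov's theorem [15], its law has a density with respect to that of the stopped linear process ($N=0$). The fifth moment of this density is at most $\exp(CR^4h/\sigma^2)\le e^{Cj/\sigma}$. Hölder's inequality with exponents $(6,6/5)$, and then $(5,5/4)$, gives

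$$
\mathbb E_\phi[f(u(t));\Omega_j]\le\mathbb P(\Omega_j)^{1/6}e^{Cj/\sigma}\sup_{|\phi'|\le R}\|f\|_{L^{3/2}(\gamma_{\phi'})}.
$$

Here $\gamma_{\phi'}$ is the law at time $h$ of the linear process started at $\phi'$. Its modes are independent Gaussians, with means $a_k=e^{-h\lambda_k}\phi'_k$ and variances $\alpha_k=\sigma^2(1-e^{-2h\lambda_k})/2\lambda_k$.

Let $m_j$ be the centered Gaussian measure with variances $\alpha_k+\beta_k$, where $\beta_k=R^2e^{-2h\lambda_k}$. In each mode the ratio of the two densities is at most $(1+\beta_k/\alpha_k)^{1/2}e^{a_k^2/2\beta_k}$. We have $\sum a_k^2/\beta_k\le1$, and

$$
\beta_k/\alpha_k\le Xe^{-h\lambda_k},\qquad X=R^2/(\sigma^2h)\le Cj^{11}\sigma^{-3}.
$$

Since $\log(1+x)\le Cx^{1/88}$,

$$
\sum_k\log(1+\beta_k/\alpha_k)\le CX^{1/88}h^{-1/4}\le Cj^{15/8}/\sigma .
$$

Thus $\gamma_{\phi'}\le\exp(Cj^{15/8}/\sigma)\,m_j$. Together with (5) this yields

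$$
\mathbb E_\phi[f(u(t));\Omega_j]\le\exp\Big(\frac{Cj^{15/8}}\sigma-\frac{c(j-1)^2}{\sigma^2}\Big)\|f\|_{L^{3/2}(m_j)}.
$$

The case $j=1$ is the second claim. For the first, put $m=\sum2^{-j}m_j$ and sum over $j$. The sum is at most $e^{C/\sigma}\|f\|_{L^{3/2}(m)}$ because $15/8<2$. ∎

Consider a weighted leg operator $Bf(\phi)=\mathbb E_\phi[\Theta(u)f(u(t))]$, with $|\Theta|\le1$ and $\Theta=0$ outside an event $E$. Hölder's inequality and Lemma 2 give

$$
|Bf(\phi)|\le\mathbb P_\phi(E)^{1/4}\big(\mathcal L^t|f|^{4/3}(\phi)\big)^{3/4}\le\mathbb P_\phi(E)^{1/4}e^{C/\sigma}\|f\|_{L^2(m)}.
$$

So $B$ has a kernel whose rows are uniformly bounded in $L^2(m)$, and

$$
\|B\|_{\rm HS}\le e^{C/\sigma}\sup_\phi\mathbb P_\phi(E)^{1/4}.
\tag{10}
$$

If $E\subset\{\|\omega\|<1\}$, the same holds on $L^2(m_1)$.

*Proof of Theorem 1.* Take a convex combination, with positive coefficients, of the measures of Lemma 2 for the intervals $[1/n,n]$, $n\ge2$. With this $m$, every $\mathcal L^t$ maps $L^2(m)$ to bounded functions and is Hilbert–Schmidt. Hence $\mathcal L^T=(\mathcal L^{T/2})^2$ is trace class, and its nonzero spectrum is the same on both spaces.

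A generalized eigenspace for a nonzero eigenvalue is finite-dimensional and invariant under all $\mathcal L^t$. On it the $\mathcal L^t$ form a measurable semigroup of invertible matrices, so they are exponentials of one matrix. The eigenvalues of these matrices are the $s_\alpha$, and Lidskii's theorem [16] gives the trace. ∎

The trace is the mass of a measure $Q_T$ on loops $u:\mathbb R/T\mathbb Z\to H$, the usual Markov loop measure [18]. To define it, cut the circle into $n\ge2$ legs. Give the cut points the weight $\prod_i\mathcal L^{t_i}(\phi_{i-1},\phi_i)\,m(d\phi_i)$, and join them by the process conditioned on its end points. For bounded weights $\Theta_i$ on the legs,

$$
Q_T(\Theta_1\cdots\Theta_n)=\operatorname{tr}B_1\cdots B_n .
\tag{11}
$$

By the Chapman–Kolmogorov equation, adding a cut does not change $Q_T$. It is therefore independent of the cuts and invariant under rotation of the circle. A change of reference measure cancels from the product of kernels and measures, so (11) may be evaluated on $L^2(m_1)$ when all the noises are small.

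Fix $n$ and $\delta>0$, and let the durations lie in a compact subset of $(0,\infty)$. Then (5), (10) and (11) give

$$
Q_T(\text{some leg has }\|\omega\|>\delta)\le Ce^{-c/\sigma^2}.
\tag{12}
$$

Let $\mathcal C$ be the set of pairs $(T,u)$ with $T\in I$ and $u$ a noiseless $T$-periodic solution. We compare loops in the uniform norm, after rescaling to period one.

Suppose a sequence of loops with periods in $I$ has noise tending to zero on both halves. Lemma 1 bounds the points $u(0)=u(T)$ in $H^1$. By (A), a subsequence converges to an element of $\mathcal C$. So $\mathcal C$ is compact, and outside any neighborhood of $\mathcal C$ the noise on one half exceeds some $\delta>0$. By (12), uniformly in $T\in I$,

$$
Q_T(\text{outside a given neighborhood of }\mathcal C)\le Ce^{-c/\sigma^2}.
\tag{13}
$$

## 5. Saddles as Gaussian averages

Near a saddle we trade the field for its noise. There is no Lebesgue measure on $H$ in which to change variables, so we use the following lemma.

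**Lemma 3.** *Let $U\subset H$ be an open ball, $\xi$ a random parameter, and*

$$
Bf(\phi)=\mathbb E\big[\Theta(\phi,\xi)f(F(\phi,\xi))\big],
$$

*with $\Theta$ bounded and zero for $\phi\notin U$. Assume that*

- *$B$ is trace class on $L^2(m_1)$;*
- *$F(\cdot,\xi):U\to H^{5/4}$ is $C^1$, with $F$ and $DF$ uniformly bounded;*
- *$\|(1-J)^{-1}(DF-J)\|\le1/4$ for a fixed operator $J$ on $H$;*
- *$F(\cdot,\xi)$ has a fixed point $\phi_\xi\in U$, at which $\Theta(\cdot,\xi)$ is continuous.*

*Then*

$$
\operatorname{tr}B=\mathbb E\,\frac{\Theta(\phi_\xi,\xi)}{|\det(1-DF(\phi_\xi,\xi))|}.
\tag{14}
$$

*Proof.* Let $\Pi$ project on the first $K$ modes, and let $h_\alpha$ be the orthonormal Hermite polynomials of $m_1$ in these modes. For $0<\rho<1$ consider the Mehler operator $\mathcal R$ with kernel

$$
\mathcal R(\phi',\phi)=\sum_\alpha\rho^{|\alpha|}h_\alpha(\phi')h_\alpha(\phi).
$$

As $K\to\infty$ and $\rho\to1$, the contractions $\mathcal R$ tend strongly to $1$. Hence $\operatorname{tr}B\mathcal R\to\operatorname{tr}B$. The series converges uniformly on bounded sets, so

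$$
\operatorname{tr}B\mathcal R=\mathbb E\int m_1(d\phi)\,\Theta(\phi,\xi)\,\mathcal R(F(\phi,\xi),\phi).
$$

By Mehler's formula, $\mathcal R(\phi',\phi)m_1(d\phi)$ is the law of $\rho\Pi\phi'+\sqrt{1-\rho^2}\,\Pi\chi+(1-\Pi)\chi$, where $\chi$ has law $m_1$. This suggests the substitution

$$
\phi-\rho\Pi F(\phi,\xi)=\sqrt{1-\rho^2}\,\Pi\chi+(1-\Pi)\chi .
\tag{15}
$$

It changes only $K$ variables. For large $K$ and $\rho$ near $1$ we have $\|(1-J)^{-1}(\rho\Pi DF-J)\|\le1/2$, so it is injective on $U$. Therefore

$$
\operatorname{tr}B\mathcal R=\mathbb E\int m_1(d\chi)\,\frac{\Theta(\phi,\xi)}{|\det(1-\rho\Pi DF(\phi,\xi))|},
$$

where $\phi\in U$ solves (15), and the integrand is zero if there is no solution.

The integrand is uniformly bounded, since $|\det(1-X)|^{-1}\le\exp(\|(1-X)^{-1}\|\,\|X\|_{\rm tr})$. For each $\chi$ the right side of (15) tends to zero. By the contraction principle the solution eventually exists and tends to $\phi_\xi$. Then $\rho\Pi DF$ converges in trace norm, and dominated convergence gives (14). ∎

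**Equilibria.** Cut a loop into two legs of duration $T/2$, and let $F(\phi,\omega)$ be the end point of the second. By (A) and nondegeneracy, $F$ has a unique fixed point $\phi_\omega$ in a small ball $U$ about $q$. It is analytic in $\omega$ for small $\|\omega\|$, uniformly in $T\in I$.

Let $\mathcal U$ be the set of loops within $\delta_1$ of $q$, where $\delta_1$ is less than the radius of $U$. For small $\delta$, a loop with $u(0)\in U$ and $\|\omega\|\le\delta$ starts at $\phi_\omega$, and so belongs to $\mathcal U$. By (12), up to $O(e^{-c/\sigma^2})$ we have

$$
Q_T(\mathcal U)=Q_T(u(0)\in U,\ \|\omega\|\le\delta).
$$

Now (11) and Lemma 3 give the $q$ term of (7), with

$$
G_q(\omega)=\int\frac{\psi(T)\,dT}{|\det(1-DF(\phi_\omega,\omega))|}.
\tag{16}
$$

**Cycles.** Here the flow direction has multiplier one, and it must be fixed by a section. Random Poincaré maps are a standard device [19], but hitting times of a hyperplane are not smooth functions of white noise. We use instead a section condition that averages over time, and insert it in the manner of Faddeev and Popov.

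Put $h=T_p/2$, $\phi_p=u_p(0)$ and $\mathbf n=u_p(0)-u_p(-h)$. The vector $\mathbf n$ is nonzero because $p$ is prime. For a continuous path define

$$
S(t)=\int_{t-h}^t\langle\mathbf n,u(t')\rangle dt'-S_0,\qquad
\dot S(t)=\langle\mathbf n,u(t)-u(t-h)\rangle .
$$

Choose $S_0$ so that $S(0)=0$ on the cycle. There $\dot S(0)=|\mathbf n|^2>0$.

A *lap* of duration $T'$ consists of a leg of duration $T'-h$ followed by one of duration $h$. At the end of the lap, $S$ and $\dot S$ depend only on the second leg. By (A), they are analytic in the starting point $\phi$, in $T'$, and in the noise $\omega\in\mathcal N^2$.

At zero noise $\partial_{T'}S=\dot S$. So for $\phi$ near $\phi_p$ and small $\omega$ and $\ell$, the equation $S=\ell$ has a unique solution $T'$ in a fixed interval $|T'-T_p|<\delta_2$. This solution is analytic in $(\phi,\omega,\ell)$. Let $F(\phi,\omega,\ell)$ be the end point of that lap, and put

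$$
g(\phi,\omega,\ell)=\dot S/\partial_{T'}S .
$$

At zero noise $g=1$. Moreover, $J=DF(\phi_p,0,0)$ annihilates $\dot u_p(0)$ and induces $\mathbf J_p$ on the quotient. Thus $\det(1-J^r)=\det(1-\mathbf J_p^r)\ne0$.

Compose $r$ laps with parameters $(\omega_j,\ell_j)$ into a map $\mathbf F=F_r\circ\cdots\circ F_1$. It has a unique fixed point near $\phi_p$, analytic in the parameters. Evaluate the durations $T_j$, their sum $T$, and the weights $g_j$ along this fixed point, and put

$$
G_{p^r}(\omega,\ell)=\frac{T\psi(T)}r\,\frac{g_1\cdots g_r}{|\det(1-D\mathbf F)|},\qquad G_{p^r}(\omega)=G_{p^r}(\omega,0).
\tag{17}
$$

We now show that this is the weight of the saddle. Choose constants in the following order.

- Take a ball $U$ about $\phi_p$, so small that $\mathbf F$ meets the bounds of Lemma 3 on $U$ for small parameters, and that $\dot S>|\mathbf n|^2/2$ on an arc of the cycle containing its intersection with the doubled ball.
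- Take $\delta_1$ much smaller than $\delta_2$ and the radius of $U$. Let $\mathcal U$ consist of the loops with $|T-rT_p|<\delta_1$ that lie within $\delta_1$ of some time shift of $p^r$. This set is rotation invariant.
- Take $\epsilon\le\delta\ll\delta_1$.

Define

$$
b(t)=1_U(u(t))\,\frac{1\{|S(t)|\le\epsilon\}}{2\epsilon}\,\dot S(t).
$$

On a loop in $\mathcal U$, the function $b$ is supported on $r$ short arcs, spaced $T_p+O(\delta_1)$ apart. On each arc $S$ increases from $-\epsilon$ to $\epsilon$, so the integral of $b$ over the arc is one. Hence

$$
1=\frac1r\int_0^Tdt\int dT_1\cdots dT_{r-1}\ b(t)\prod_{j=1}^{r-1}b(t+T_1+\dots+T_j),
$$

where each $T_j$ ranges over $|T_j-T_p|<\delta_2$.

Integrate this identity against $Q_T$. By rotation invariance the $t$ integral yields a factor $T$. Then integrate against $\psi(T)dT$, and set $T_r=T-\sum_{j<r}T_j$:

$$
\int\psi(T)Q_T(\mathcal U)\,dT=\int dT_1\cdots dT_r\,\frac{T\psi(T)}r\,Q_T\Big(1_{\mathcal U}\prod_{j=1}^rb(T_1+\dots+T_j)\Big).
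\tag{18}
$$

The loop is now divided into $r$ laps. Suppose the product in (18) is nonzero and all $2r$ noises are at most $\delta$. Then $u(0)$ is the fixed point of $\mathbf F$ for some $|\ell_j|\le\epsilon$, so the loop lies in $\mathcal U$. By (12), we may therefore replace $1_{\mathcal U}$ by $1\{\|\omega\|\le\delta\}$, at the cost of an error $O(\epsilon^{-r}e^{-c/\sigma^2})$.

Assign each factor $1_U$ to the leg that starts at that time, and the rest of $b$ to the leg that ends there. Lemma 1 bounds $\dot S$ when the noises are small. By (10) and (11), the right side of (18) becomes the trace of a trace class operator on $L^2(m_1)$, an integral over the $T_j$ of products of $2r$ leg operators.

In this operator, hold the noises fixed and change variables successively from $T_j$ to the value $\ell_j$ of $S$. Then $\dot S\,dT_j=g_j\,d\ell_j$. The operator takes the form of Lemma 3, with map $\mathbf F$, with $\ell_j$ uniform on $[-\epsilon,\epsilon]$, and with weight

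$$
\Theta=\frac{T\psi(T)}r\,1\{\|\omega\|\le\delta\}\prod_j1_U(\phi_{j-1})\,g_j .
$$

Here $\phi_{j-1}$ is the start of lap $j$. Lemma 3 gives

$$
\int\psi(T)Q_T(\mathcal U)\,dT=\mathbb E\big[G_{p^r}(\sigma W,\ell);\|\sigma W\|\le\delta\big]+O(\epsilon^{-r}e^{-c/\sigma^2}).
$$

Setting $\ell=0$ costs $O(\epsilon)$. The choice $\epsilon=\delta e^{-c/2r\sigma^2}$ makes both errors exponentially small, and we have the $p^r$ term of (7).

*Proof of Theorem 2.* Uniqueness of the fixed points at zero noise shows that each saddle, together with its time shifts, is isolated in $\mathcal C$. Since $\mathcal C$ is compact, there are finitely many saddles. Their neighborhoods $\mathcal U$ are disjoint for small $\delta_1$, and (13) disposes of all other loops. This proves (a).

For (b), expand $G_o$ by Taylor's formula. By (5), removing the restriction $\|\sigma W\|\le\delta$ from a polynomial term costs an exponentially small amount. Odd terms average to zero. The values $G_o(0)$ give $Z_0$. The statement on derivatives of $\psi$ follows from $T=rT_p+O(\|\omega\|)$.

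In case (c), $G_o$ is holomorphic and bounded on a complex ball, of radius $2\delta$ say. Cauchy's estimates show that, both inside and outside $\|\omega\|\le\delta$, the function $G_o(\omega)1\{\|\omega\|\le\delta\}$ differs from the Taylor polynomial of degree $2n-1$ by at most $C(\|\omega\|/\delta)^{2n}$. By (5), $\mathbb E\|W\|^{2n}\le C^{n}n!$. Finally, $e^{-c/\sigma^2}\le n!(\sigma^2/c)^n$. ∎

## 6. Local matrices and repeats

The $r$ laps in (17) carry independent noises. If $G_{p^r}$ can be written as the trace of a product of one matrix per lap, its average will be the trace of a power. We construct this matrix from Rugh's pinning coordinates [20], adapted to infinitely many contracting directions.

Put $\phi_p=0$ and $\ell=0$. Split the complexification of $H$ into the expanding and contracting spaces $E_+\oplus E_-$ of $J$, and write $\phi=(a,b)$. The space $E_+$ is finite-dimensional and lies in $H^{5/4}$. Choose equivalent Hilbert norms with $\|J_+^{-1}\|<1$ and $\|J_-\|<1$.

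Solve $(a',b')=F(a,b,\omega)$ for the pair $(a,b')$:

$$
(a,b')=\Psi(a',b,\omega)=(J_+^{-1}a',\,J_-b)+O(|a'|^2+|b|^2+\|\omega\|).
$$

By (A), the remainder is measured in $H^{5/4}$.

Let $\iota:E_-\cap H^{5/4}\to E_-$ be the inclusion. For small $\kappa>0$ define

$$
\theta=(1+\kappa)\,(J_-J_-^*+\kappa^2\iota\iota^*)^{1/2}.
$$

This operator is positive, injective and trace class, with norm less than one. Use its eigenvectors as coordinates in $E_-$, and call the eigenvalues $\theta_i$. By polar decomposition, $J_-b+\kappa\iota v=\theta b''$ for some $b''$ with $|b''|\le(|b|+|v|)/(1+\kappa)$.

Let $D=\{|a|<\varrho\}\times\{|b|<\varrho\}$, with $\varrho$ small, and let $\|\omega\|<\varrho^2$. It follows that $\Psi$ is a contraction of $D$ into $(\theta_0\oplus\theta)D$, for some number $\theta_0\in(0,1)$.

Give the lap the holomorphic weight

$$
\Theta(a',b)=\pm\,g\,e^{-sT'}/\det\partial_aF_+ ,
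$$

where $F_+$ is the expanding component of $F$. Choose the sign so that $\Theta=e^{-sT_p}/|\det J_+|$ at the origin with zero noise.

Let $P_{\alpha\beta}$ be the monomial $a^\alpha b^\beta$, normalized to have supremum one on $D$. Define

$$
\mathbf L_{\alpha'\beta',\alpha\beta}(s,\omega)=\theta_0^{(|\alpha'|-|\alpha|)/2}\,\theta^{(\beta-\beta')/2}\times\big(\text{coefficient of }P_{\alpha'\beta}\text{ in }\Theta\cdot P_{\alpha\beta'}\circ\Psi\big).
$$

On $D$ we have $|P_{\alpha\beta'}\circ\Psi|\le\theta_0^{|\alpha|}\theta^{\beta'}$. Cauchy's estimate on the tori in $D$ bounds each coefficient by the supremum of the function. Hence

$$
|\mathbf L_{\alpha'\beta',\alpha\beta}|\le C\vartheta_{\alpha'\beta'}\vartheta_{\alpha\beta},\qquad
\vartheta_{\alpha\beta}^2=\theta_0^{|\alpha|}\theta^\beta .
$$

The sum $\sum\vartheta_{\alpha\beta}^2=(1-\theta_0)^{-\dim E_+}\prod_i(1-\theta_i)^{-1}$ is finite. So $\mathbf L$ is Hilbert–Schmidt and holomorphic in $(s,\omega)$, and all cyclic sums of its entries converge absolutely.

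In $\operatorname{tr}\mathbf L(s,\omega_r)\cdots\mathbf L(s,\omega_1)$ the normalizations and the powers of $\theta_0,\theta$ cancel. The $j$-th factor involves only the variables $(a_{j+1},b_j)$. What remains is the sum of the diagonal Taylor coefficients of the operator $f\mapsto(\prod\Theta_j)\,f\circ\boldsymbol\Psi$ on $D^r$. Here $\boldsymbol\Psi$ is the cyclic map that replaces $(a_j,b_{j+1})$ by $\Psi(a_{j+1},b_j,\omega_j)$.

We use the holomorphic fixed point formula [21]. If a holomorphic map sends a bounded domain of $\mathbb C^d$ into a compact subset of itself, then the weighted composition operator has trace equal to the weight divided by $\det(1-D\boldsymbol\Psi)$, both taken at the unique fixed point. On a product of balls the monomials are an orthogonal basis of the Bergman space, so this trace is the diagonal sum.

Apply the formula to the first $K$ coordinates, and let $K\to\infty$. The diagonal sums converge absolutely. The fixed points converge because $\boldsymbol\Psi$ is a contraction, and the derivatives converge in trace norm. The result is

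$$
\operatorname{tr}\mathbf L(s,\omega_r)\cdots\mathbf L(s,\omega_1)=\frac{\prod_j\Theta_j}{\det(1-D\boldsymbol\Psi)}.
$$

The fixed point equations of $\boldsymbol\Psi$ and of $\mathbf F$ are equivalent. To pass between their linearizations, multiply the expanding component of the $j$-th lap equation by $-(\partial_aF_{+,j})^{-1}$, and use it to eliminate $a_j$ from the contracting component. This gives

$$
\det(1-D\mathbf F)=\pm\det(1-D\boldsymbol\Psi)\prod_j\det\partial_aF_{+,j}.
$$

At zero noise, $\det(1-D\boldsymbol\Psi)=\det(1-J_+^{-r})\det(1-J_-^r)$ is positive, which fixes the sign. For small real noises we have proved

$$
\operatorname{tr}\mathbf L(s,\omega_r)\cdots\mathbf L(s,\omega_1)=\frac{e^{-sT}g_1\cdots g_r}{|\det(1-D\mathbf F)|}.
\tag{19}
$$

The right side is $rG_{p^r}$ for $\psi=e^{-sT}/T$.

*Proof of Theorem 3.* Put

$$
\mathbf L_p^{(n)}(s)=\frac1{(2n)!}\,\mathbb E\,D_\omega^{2n}\mathbf L(s,0)[W,\dots,W].
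$$

Expand (19) in the noises and average. Independence of the laps gives $\mathcal T_{p,r}=\operatorname{tr}\mathbf L_p^r$.

To study a given order, truncate $\mathbf L_p$ to a polynomial in $\sigma$. Its determinant $e^{-z\operatorname{tr}\mathbf L_p}\det_2(1-z\mathbf L_p)$ is entire, where $\det_2$ is the Hilbert–Schmidt determinant [16].

At $\sigma=0$, (19) gives

$$
\operatorname{tr}(\mathbf L_p^{(0)})^r=\frac{e^{-srT_p}}{|\det(1-\mathbf J_p^r)|}=\sum_k(e^{-sT_p}\mu_{p,k})^r .
$$

These power sums determine $\det_2$, and hence the nonzero eigenvalues with their multiplicities.

Analytic perturbation theory for $e^{sT_p}\mathbf L_p$ now separates one finite block for each distinct value $\mu_{p,k}$ of modulus at least $\rho$. A block of size one gives (8). For small complex $\sigma$, the rest of the spectrum stays strictly inside the circle of radius $\rho$. Its contribution to the trace of the $r$-th power is $O(\rho^r)$, locally uniformly in $(s,\sigma)$. Cauchy's formula transfers this bound to each coefficient.

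It remains to bound the degree in $s$. Since $T=rT_p+O(\|\omega\|)$, the $\sigma^{2n}$ coefficient of $e^{srT_p}\mathcal T_{p,r}$ is annihilated by $\partial_s^{2n+1}$. Each block contributes $\mu_{p,k}^r$ times a polynomial in $r$ to this coefficient. A finite sum of such terms with distinct $|\mu|>\rho$ can be $O(\rho^r)$ only if each term vanishes. So $\partial_s^{2n+1}$ annihilates each of these polynomials. For a simple eigenvalue, the part linear in $r$ is $r\,w^{(2n)}_{p,k}/(2n)!$. ∎

The leading coefficient has a simple meaning. Let $\eta_p(t)$ be the periodic solution of the adjoint linearized equation, normalized by $\langle\eta_p,\dot u_p\rangle=1$. Pair it with the linearized loop equation. To first order in the noise, this gives $T-rT_p=-\sigma\int_0^{rT_p}\langle\eta_p,dW\rangle$. Comparing the $s^2\sigma^2$ terms in (19) and (8), we find

$$
w^{(2)}_{p,k}(s)=s^2\int_0^{T_p}|\eta_p(t)|^2dt+(\text{terms of degree}\le1\text{ in }s).
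$$

This is the phase diffusion familiar from finite-dimensional flows [6], now summed over all modes of the field.

## 7. Summary

The weak noise trace formula and its local eigenvalues, proposed in ref. [1] on the evidence of one-dimensional maps, hold to all orders for the Kuramoto–Sivashinsky field with space-time white noise. The trace exists for all parameter values. Each nondegenerate saddle contributes a Gaussian average of an explicit Jacobian, up to an exponentially small error. The repeats of each hyperbolic cycle are generated by a single local matrix.

Two estimates make the passage to a field theory possible. The size of the field is bounded by the noise alone, independently of the initial condition. The infinitely many modes then cost only a factor $e^{C/\sigma}$, which cannot offset the suppression of loops far from the classical solutions.

The results have two limitations. Nondegeneracy is a hypothesis in Theorem 2, and we have not verified it in a chaotic regime. Also, the limit $\sigma\to0$ is taken for bounded periods. We therefore do not prove that the product of local determinants over all cycles converges, or that its zeros approximate the exact eigenvalues $s_\alpha$. That step would require control of all long cycles at once.
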